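\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,booktabs,hyperref}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\mfg}{\mathfrak g}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Ribbon Categories with Zested Verlinde Fusion Rules}
\author{Claude}
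\date{Autonomous unpublished manuscript}

\begin{abstract}
Galindo, Mora and Rowell described the braided zestings of the Verlinde categories $\cC(\mfg,k)$ and computed their modular data. We classify all ribbon categories with such fusion rules. If $\cC(\mfg,k)$ has a non-trivial invertible object, then every ribbon fusion category with its fusion rules, or with a zesting of them, is a ribbon zesting of a Galois conjugate of $\cC(\mfg,k)$, and is determined by its modular data. This holds at every level and includes the spin groups, $E_6$ and $E_7$.
\end{abstract}
\maketitle

\section{Introduction}

Quantum groups at roots of unity give a modular category $\cC(\mfg,k)$, the \emph{Verlinde category}, for each simple Lie algebra $\mfg$ and each level $k\ge1$. If it has non-trivial invertible objects, further categories can be built from it by \emph{zesting} \cite{zesting}. The tensor product of two homogeneous objects is multiplied by an invertible object that depends on their degrees, and the associativity, braiding and twist are adjusted to match. Galindo, Mora and Rowell \cite{GMR} worked out the braided zesting data of the Verlinde categories for the universal grading, together with the resulting modular data.

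A classification of zesting data leaves two questions open. Are there other categories with these fusion rules? Do the modular data determine the categories? In general modular data do not determine a modular category \cite{MS}, and zesting is itself a source of counterexamples \cite{DKP}.

In this article we answer both questions for every Verlinde category $\cC$ with a non-trivial invertible object. By Theorem~\ref{main}, \emph{a ribbon fusion category with the fusion rules of $\cC$, or with a zesting of them, is a ribbon zesting of a Galois conjugate of $\cC$, and it is determined up to ribbon equivalence by its fusion rules, dimensions and twists}. We assume neither unitarity nor non-degeneracy, and the level is arbitrary.

Several cases with unzested fusion rules are known. Kazhdan and Wenzl \cite{KW} treated type $A$, without assuming a braiding. Creutzig, Gannon and Yang \cite{CGY} classify the braided and modular categories of type $A$ and propose the extension to other types. Tuba and Wenzl \cite{TW} treated $O(N)$ and $Sp(N)$, and Copeland \cite{Cop} treated $SO(N)$; these fusion rules contain no spinors. The odd spin groups at level $2$ are treated in \cite{ACRW}, and type $G_2$ is studied in \cite{MW}. To our knowledge the theorem is new for $E_6$, $E_7$ and the spin groups, apart from low levels, and for the zested fusion rules in general.

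We first recover the modular data from the fusion rules, using Vafa's equations \cite{Vafa} and Gauss sums of the kind computed by Jeffrey \cite{Jef}. We then recover the category from the matrices of the braiding in a path basis. This approach goes back to Ocneanu's connections (see \cite{EK}) and to \cite{LR,Wen,TW,Cop}. We need no presentation of the category. The ambiguity in the matrices is a class in the second cohomology of a complex built on the Weyl alcove, and we show that this group vanishes.

The paper is organized as follows. Section~\ref{prelim} fixes notation, and Section~\ref{zest} describes the zestings that we use. In Section~\ref{vafa} we solve Vafa's equations, and in Section~\ref{data} we determine the modular data. Section~\ref{rigid} shows that Verlinde categories are determined by their modular data, and Section~\ref{class} contains the main theorem. Root system data are collected in the appendix.

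\section{Preliminaries}\label{prelim}

We refer to \cite{EGNO,BK} for the standard facts recalled in this section.

\subsection{Premodular categories and their modular data}
A \emph{premodular category} is a ribbon fusion category over $\C$. We write $d_X$ for the dimension of a simple object and $\theta_X=e^{2\pi i h(X)}$ for its twist, where $h(X)\in\mathbb Q/\Z$. Then
\begin{equation}\label{bal}
s_{X,Y}=\Tr(c_{Y,X}c_{X,Y})=\theta_X^{-1}\theta_Y^{-1}\sum_U N_{XY}^U d_U\theta_U .
\end{equation}
By \emph{modular data} we mean the fusion coefficients, dimensions and twists. For a modular category this is equivalent to giving $S$ and $T$. An object is \emph{transparent} if all its double braidings are trivial. In a premodular category $\cD$, the sum $\sum_Yd_Ys_{X,Y}$ is $d_X\dim\cD$ if the simple object $X$ is transparent, and is $0$ otherwise \cite[Lemma 2.13]{Mu}. The \emph{Galois conjugate} of $\cD$ by an automorphism $\tau$ of $\C$ is written ${}^\tau\cD$.

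Taking determinants in the lantern relation on $H=\Hom(X_0,X_1\otimes X_2\otimes X_3)$, with $X_i$ simple, gives \emph{Vafa's equation}
\begin{equation}\label{V}
\dim H\cdot\sum_{i=0}^3h(X_i)=\sum_Y\big(N_{X_1X_2}^YN_{YX_3}^{X_0}+N_{X_1X_3}^YN_{YX_2}^{X_0}+N_{X_2X_3}^YN_{YX_1}^{X_0}\big)h(Y).
\end{equation}
An $\R/\Z$-valued function $f$ on an abelian group is \emph{quadratic} if $f(x+y)-f(x)-f(y)$ is biadditive. It is a \emph{quadratic form} if it is also even. In a graded category, every quadratic function of the degree solves \eqref{V}.

\subsection{Verlinde categories}
Let $P$, $Q$, $W$, $\rho$, $\Theta$ be the weight lattice, root lattice, Weyl group, Weyl vector and highest root of $\mfg$. The fundamental weights $\om_i$ are numbered as in Bourbaki. The form $\langle\,,\rangle$ gives long roots square length $2$ and short roots square length $2/m$, with $m=1$ in the simply laced case. Put $\ell=k+h^\vee$ and $C(\la)=\langle\la,\la+2\rho\rangle$.

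The simple objects of $\cC=\cC(\mfg,k)$ are labelled by the set $P_k$ of dominant weights with $\langle\la,\Theta\rangle\le k$. They have positive dimensions, and their twists are given by $h_\cC=C/2\ell$. The \emph{class} of $\la$ is its image $\bar\la$ in $Z=P/Q$.

\emph{Until Section~\ref{class} we assume that either $k\geq2$ and $\mfg$ is of type $A_{N-1}$ $(N\ge2)$, $B_n$ $(n\ge3)$, $C_n$ $(n\ge2)$ or $D_n$ $(n\ge4)$, or $k\ge3$ and $\mfg$ is of type $E_6$ or $E_7$.} We use the following facts.

\begin{itemize}
\item[(V1)] The coefficient $N_{\la\mu}^\nu$ is at most the corresponding multiplicity for $\mfg$. It is $0$ if $\mu$ is shorter than $\nu-\la$. For $\la,\nu\in P_k$, the dominant conjugate $\mu$ of $\nu-\la$ lies in $P_k$, and $N_{\la\mu}^\nu=1$. The values $0$ and $1$ come from the Kac--Walton formula, because $\nu+\rho$ is strictly closer to $\la+\rho$ than its other affine Weyl conjugates.
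\item[(V2)] The grading by $Z$ is universal. The non-trivial invertible objects are the $J=k\om_i$ such that $\alpha_i$ has coefficient $1$ in $\Theta$. They act by symmetries of the affine Dynkin diagram, so $J\la=J+w_J\la$ with $w_J\in W$ and $w_J\Theta=-\alpha_i$.
\item[(V3)] Call the space $H$ \emph{untruncated} if it has the same dimension as for $\mfg$. In that case $C$ satisfies \eqref{V} over $\R$, by taking traces of Casimir operators.
\end{itemize}

\subsection{Blocks}
Let $\om=\om_1$, except that $\om=\om_7$ for $E_7$, and let $\alpha$ be the corresponding simple root. Let $V$ be the object $\om$, with set of weights $\Omega$. Rescale $\langle\,,\rangle$ to the form $(\,,)$ with $(\alpha,\alpha)=2$; this changes it only in type $C$. Put $L=2\ell$ in type $C$ and $L=\ell$ otherwise, and set
\[
v=e^{\pi i/L},\qquad \zeta=v-v^{-1},\qquad [x]=(v^x-v^{-x})/\zeta,\qquad \tilde C(\la)=(\la,\la+2\rho).
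\]
Then $\theta_\la=v^{\tilde C(\la)}$, and
\begin{equation}\label{reg}
0<(\la+\rho,\beta)<L\qquad\text{for $\la\in P_k$ and every positive root $\beta$.}
\end{equation}

The product $\la\otimes V$ is multiplicity free, and we write $\la\to\mu$ if $\mu$ is a summand. This happens exactly when $\mu-\la\in\Omega$, except that a loop $\la\to\la$ in type $B$ requires the last coordinate of $\la$ to be non-zero. The summands of $V\otimes V$ are called \emph{channels}. They are $2\om$ and $2\om-\alpha$, together with $0$ in types $B,C,D$, with $\om_6$ for $E_6$, and with $\om_1$ and $0$ for $E_7$.

The \emph{block} $(\la,\nu)$ is the space $\Hom(\nu,\la\otimes V\otimes V)$. A choice of basis vectors in the lines $\Hom(\mu,\la\otimes V)$ gives it a basis indexed by the \emph{intermediates} $\mu$, those with $\la\to\mu\to\nu$. We call $a=\mu-\la$ and $b=\nu-\mu$ the \emph{steps}.

Let $c=\id\otimes c_{V,V}$, and let $M$ be the double braiding of $\la$ with the first factor $V$. The double braiding of $\la\otimes V$ with the second factor is $cMc$. Hence, in any premodular category with these decompositions,
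\begin{equation}\label{cT}
cTcT=\theta_\la\theta_\nu,\qquad T=\operatorname{diag}(\theta_\mu).
\end{equation}
Vafa's equation for a block reads
\begin{equation}\label{VB}
\sum_\mu\big(h(\la)+h(\nu)-2h(\mu)\big)=\sum_{U\text{ channel}}N_{\la U}^\nu\big(h(U)-2h(V)\big).
\end{equation}

The next lemma is a form of Bantay's formula \cite{Ban}.

\begin{lemma}\label{eig}
In a premodular category with the modular data of $\cC$, the braiding $c_{V,V}$ has the same eigenvalue on each channel as in $\cC$.
\end{lemma}
\begin{proof}
Let $c_U$ be the eigenvalue on $U$. The double braiding of $\la$ with $V\otimes V$ is $McMc^{-1}$, so
$\sum_Uc_Us_{\la,U}=\Tr(McM)=\theta_V\Tr_{\la\otimes V}(M^2)$.
The right side depends only on the modular data, and $S$ is invertible.
\end{proof}

In such a category put $\sigma=v^{1-(\om,\om)}c$. Its eigenvalues on $2\om$ and $2\om-\alpha$ are $v$ and $-v^{-1}$. On the third channel its eigenvalue is $v^{1-2n}$ for $D_n$, $v^{-9}$ for $E_6$ and $v^{-11}$ for $E_7$. Equation \eqref{cT} becomes
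\begin{equation}\label{X}
\sigma^{-1}=X\sigma X,\qquad X=\operatorname{diag}(x_\mu),\qquad x_\mu=v^{\tilde C(\mu)-(\tilde C(\la)+\tilde C(\nu))/2+(\om,\om)-1}.
\end{equation}
For non-zero steps the exponent is $(\la+\rho,a-b)+\frac12(a-b,a-b)-1$.

A \emph{Hecke block} is one for which $\nu-\la$ is longer than every channel other than $2\om$ and $2\om-\alpha$. Its steps are unique up to order. If it has dimension two, with $\mu=\la+a$ and $\mu'=\la+b$, then $(a,b)=(\om,\om)-1$ and $x_\mu=x_{\mu'}^{-1}=v^\delta$. Here $\delta=(\la+\rho,a-b)$ if $a,b\ne0$, and $\delta=(\la+\rho,a)+\frac12$ if $b=0$.

\begin{lemma}\label{hecke}
On a Hecke block, the modular data of $\cC$ determine $\sigma$ up to conjugation by a diagonal matrix. In dimension two both channels occur and the off-diagonal entries are non-zero.
\end{lemma}
\begin{proof}
By (V1) we have $\sigma-\sigma^{-1}=\zeta$. So $(1-x_\mu^2)\sigma_{\mu\mu}=\zeta$, which determines the diagonal. In dimension two the trace is $\zeta$, so both eigenvalues occur and
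\begin{equation}\label{off}
\sigma_{\mu\mu'}\sigma_{\mu'\mu}=[\delta-1][\delta+1]/[\delta]^2 .
\end{equation}
If $a,b\neq0$, then $a-b$ is a root, $\delta+1=(\mu+\rho,a-b)$ and $\delta-1=(\mu'+\rho,a-b)$. So \eqref{off} is non-zero by \eqref{reg}. If $b=0$, then $\la$ and $\nu$ both carry loops, and $\frac32\le|\delta|\le L-\frac52$.
\end{proof}

\section{Zesting by Quadratic Forms}\label{zest}

\subsection{The construction}
The following is a variant of the condensed fiber product of \cite{CFP}. Let $\cB$ be a premodular category faithfully graded by $Z$. Let $F\to Z$, $x\mapsto\bar x$, be a homomorphism from a finite abelian group, and let $f$ be a quadratic form on $F$. Let $\mathcal P$ be the pointed premodular category with group $F$, dimensions $1$ and twists $e^{2\pi if}$. Put
\[
\cB^f=\bigoplus_{x\in F}\cB_{\bar x}\boxtimes x\ \subset\ \cB\boxtimes\mathcal P .
\]
Suppose that $F\to Z$ is onto, with kernel $F_0$. Let $g$ be a homomorphism from $F_0$ to the invertible objects of $\cB_0$ such that each $g(y)\boxtimes y$ is transparent in $\cB^f$, with dimension and twist $1$. These objects span a Tannakian subcategory. We denote the de-equivariantization by $\cB[f,g]$; it is premodular \cite{Bru}.

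\begin{lemma}\label{comp}
The category $\cB[f,g]$ is a ribbon zesting of $\cB$. Moreover $\cB[0,1]\simeq\cB$ and $\cB[f,g][f',g']\simeq\cB[f+f',gg']$.
\end{lemma}
\begin{proof}
The objects $g(y)\boxtimes y$ permute the $F$-components of $\cB^f$ freely. So the quotient functor identifies each of them with a $Z$-component of $\cB[f,g]$. A section $z\mapsto\tilde z$ of $F\to Z$ with $\tilde0=0$ therefore identifies $\cB[f,g]$ with $\cB$ as a linear category. The product of $X\in\cB_y$ and $Y\in\cB_z$ becomes $X\otimes Y\otimes g(\widetilde{y+z}-\tilde y-\tilde z)$. The associativity, braiding and twist are those of $\cB$, composed with braidings past these invertible objects and with isomorphisms between them that depend only on the degrees. This is a ribbon zesting in the sense of \cite{zesting}.

The quotient functor also identifies $\cB^{f+f'}$ with $\cB[f,g]^{f'}$, and takes $g(y)g'(y)\boxtimes y$ to $g'(y)\boxtimes y$. This gives the composition rule. The equivalence $\cB[0,1]\simeq\cB$ is induced by forgetting $x$.
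\end{proof}

\subsection{Zested fusion rules}
Let $A_0$ be the group of invertible objects of $\cC_0$.

\begin{definition}\label{def}
A premodular category $\cD$ has \emph{zested fusion rules of $\cC$} if its simple objects can be labelled by $P_k$ so that the product of $\la$ and $\mu$ is $\psi(\bar\la,\bar\mu)\la\mu$, computed in $K_0(\cC)$. Here $\psi\in Z^2(Z,A_0)$ is a normalized symmetric $2$-cocycle, possibly trivial. We do not assume that $\psi$ extends to a zesting datum.
\end{definition}

Fix such a $\cD$. It is graded by $Z$, and this grading is universal because the products $X\otimes X^*$ are the same as in $\cC$. Write $Z=F/F_0$, where $F=\Z$ if $Z$ is cyclic, and $F=\Z^2$, $F_0=2F$ otherwise. Since $F$ is free, there is $g\colon F\to A_0$ with $g(x+y)=g(x)g(y)\psi(\bar x,\bar y)$. For $\bar x=\bar\la$, let $[\la,x]$ be the object $g(x)\la$ of $\cD$. Then
\[
[\la,x]\otimes[\mu,y]=\bigoplus_\nu N_{\la\mu}^\nu[\nu,x+y].
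\]

Call $h\colon P_k\to\R/\Z$ \emph{admissible} if it solves Vafa's equations for the fusion rules of $\cC$ and, for every invertible $J$, the function $\chi_J(\la)=h(J\la)-h(J)-h(\la)$ is a character of $Z$.

\begin{lemma}\label{desc}
We have $h_\cD[\la,x]=h(\la)+f(x)$, with $h$ admissible and $f$ quadratic.
\end{lemma}
\begin{proof}
For $y\in F_0$, the double braiding of $[0,y]$ with $[\la,x]$ is given by a biadditive function $\beta(y,x)\in\R/\Z$ that vanishes on $F_0\times F_0$. Thus
\[
h_\cD[\la,x+y]=h_\cD[\la,x]+h_\cD[0,y]+\beta(y,x).
\]
Let $e_i$ be the basis of $F$ and $n_ie_i$ that of $F_0$. We claim that $\beta$ extends to a symmetric biadditive function on $F\times F$. As $\R/\Z$ is divisible, we need only check that $\beta(2e_1,e_2)=\beta(2e_2,e_1)$ when $F=\Z^2$. In that case all objects of $\cC$ are self-dual, so $[\la,x]^*=[\la,-x]$. Dual objects have equal twists, so $h_\cD[0,2x]=\beta(2x,x)$. The left side is additive in $x$ and $2\beta=0$, which gives the equality.

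Choose a quadratic $f$ with this polarization, and add a character so that $f(n_ie_i)=h_\cD[0,n_ie_i]$. Then $h_\cD[\la,x]-f(x)$ does not depend on $x$. It is admissible, because $h_\cD$ and $f$ both satisfy \eqref{V} and both give functions $\chi_J$ that are additive in $x$.
\end{proof}

\section{Solving Vafa's Equations}\label{vafa}

This section is devoted to the proof of the following.

\begin{proposition}\label{sol}
Every admissible function has the form $h=jh_\cC+\eta$, where $j\in\Z$ and $\eta$ is a quadratic function of the class.
\end{proposition}

\subsection{General relations}
For dominant $\mu,\mu'$ with $\mu+\mu'\in P_k$, put $b(\mu,\mu')=h(\mu+\mu')-h(\mu)-h(\mu')$.

\begin{lemma}\label{ext}
Let $\mu,\mu'$ be dominant and $w\in W$. Suppose that $\la$ and $\nu=\la+w\mu+w\mu'$ lie in $P_k$. Then so do $\mu+\mu'$, $\la+w\mu$ and $\la+w\mu'$, and
\[
h(\nu)-h(\la+w\mu)-h(\la+w\mu')+h(\la)=b(\mu,\mu').
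\]
\end{lemma}
\begin{proof}
No root takes values of opposite signs on $w\mu$ and $w\mu'$. So its values on $\la+w\mu$ and $\la+w\mu'$ lie between those on $\la$ and $\nu$. By (V1), $\mu+\mu'\in P_k$ and $\Hom(\nu,\la\otimes\mu\otimes\mu')$ is a line. The formula is \eqref{V} for this line.
\end{proof}

With $w=1$ we see that $b$ is biadditive where it is defined. So $h$ extends to a quadratic function on $P$, whose polarization we also call $b$.

\begin{lemma}\label{red}
Suppose that $\eta=h-tC/2$ is a function of the class, for some $t\in\R$. Then $t\ell\in\Z$, and $\eta$ is quadratic if $k\ge3$.
\end{lemma}
\begin{proof}
For $J=k\om_i$ we have $J\Theta=J-\alpha_i$ and $C(J-\alpha_i)-C(J)-C(\Theta)=-2\ell$. Hence $0=\chi_J(\Theta)=-t\ell$. Every class meets $P_1$, so for $k\geq3$ the biadditivity of $b$ makes $\eta$ quadratic.
\end{proof}

For any $t\in\R$, the function $\eta=h-tC/2$ satisfies Lemma~\ref{ext}, with a polarization $b_\eta$. By (V3) it also satisfies \eqref{VB} for untruncated blocks. All blocks used in Sections~\ref{cl} and~\ref{exc} are untruncated.

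\subsection{Classical types}\label{cl}
Here we assume $k\ge3$ in types $B$ and $D$. We use the standard coordinates $e_i$ and consider the partitions that lie in $P_k$. In type $A$ we take all partitions with at most $N$ rows and $k$ columns. Let $|\la|$ be the number of boxes and $\operatorname{ct}(\la)$ the sum of their contents.

Let $p_1,p_2,p_3$ be the values of $h(\la)-|\la|h(V)$ at $(2)$, $(1,1)$, $(2,1)$. The block $((1),(2,1))$ gives $2p_3=3(p_1+p_2)$. With $p=p_3-p_1-p_2$, the function
\[
(p_1-p)\operatorname{ct}(\la)+p\binom{|\la|}2+|\la|h(V)
\]
therefore agrees with $h$ on the subpartitions of $(2,1)$. Any other partition has a removable domino or at least three columns. In the first case a one-dimensional block expresses both functions through smaller partitions in the same way. In the second case the biadditivity of their polarizations does so. Hence they agree everywhere.

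Up to a quadratic polynomial in $|\la|$, $C(\la)$ is a non-zero multiple of $\operatorname{ct}(\la)$. So for suitable $t$ and $u$,
\[
\eta(\la)=\eta_{|\la|},\qquad \eta_i=i\eta_1+u\binom i2 .
\]
In type $D$ the same formula holds when the last coordinate is reversed in sign.

\emph{Type $A$.} The partitions $(1^N)$ and $(2,1^{N-1})$ represent $0$ and $V$. So the affine function $\eta_{i+N}-\eta_i$ vanishes at $i=0,1$, and $\eta$ is a quadratic function on $\Z/N$.

\emph{Types $C$ and $D$.} The blocks $((1,1),(2))$ and $((1),(1))$ give $4u=0$ and $6u=0$, so $2u=0$. The block $((1^n),(1^n))$ in type $C$, or $((1^n),(1^{n-1},-1))$ in type $D$, gives $2\eta_1=u$. So $\eta_i$ is a quadratic function on $\Z/2$. This settles type $C$.

In types $B$ and $D$, a spinorial weight has the form $S+\la$, where $S$ is $\om_n$ or (in type $D$) $\om_{n-1}$. Here $\la$ is a partition, with its last coordinate reversed if $S=\om_{n-1}$. Adding one box at a time in Lemma~\ref{ext} gives
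\[
\eta(S+\la)=\eta^S_{|\la|},\qquad \eta^S_i=\eta(S)+\eta_i+ib_S,\qquad b_S=b_\eta(S,\om_1).
\]
Since $2\om_n=(1^n)$, and symmetrically for $\om_{n-1}$, we have $2b_S=nu$.

\emph{Type $D$.} Let $S,S'$ be the two spin weights. From $S+S'=(1^{n-1})$ we get $b_S+b_{S'}=(n-1)u$. The block from $(\frac32,\dots,\frac32,-\frac12)$ to $(\frac32,\dots,\frac32)$ and its mirror image give
\[
\eta^{S'}_{n-1}=\eta^S_{n-2},\qquad \eta^{S}_{n-1}=\eta^{S'}_{n-2}.
\]
Their sum gives $b_S+b_{S'}+u=0$, so $nu=0$. Thus $\eta^S_i$ and $\eta^{S'}_i$ have period $2$, and $\eta$ is a function of the class.

\emph{Type $B$.} The blocks $((1^{n-1}),(1^n))$ and $((2,1^{n-2}),(2,1^{n-1}))$ give $\eta_1+nu=0$ and $\eta_1+(n+1)u=0$. So $u=\eta_1=0$ and $2b_S=0$. Replacing $t$ by $t+1$ leaves $\eta_i$ unchanged and adds $\frac12$ to $b_S$. We may therefore take $b_S=0$, and then $\eta$ is a function of the class.

\subsection{Types $B$ and $D$ at level two}
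Let $\mfg=\mathfrak{so}_N$, $J=2\om_1$, $Y_i=(1^i)$ and $h_i=h(Y_i)$. In type $D$ there are two invertible objects $Y_n=2S$ and $Y'_n=2S'$. The spinorial objects are $S,JS$ and, in type $D$, $S',JS'$. Products of two spin objects decompose as for $\mfg$.

Since $JY_2=Y_2$, we have $h(J)=0$. The blocks $(Y_{i-1},Y_{i+1})$ show that $h_i$ has constant second difference. The blocks $(Y_1,Y_1)$ and $(Y_2,Y_2)$ then give $3(h_2-4h_1)=0$ and $2(h_2-4h_1)=0$. So $h_i=i^2h_1$.

In type $B$ the block $(Y_{n-1},Y_n)$ gives $Nh_1=0$. In type $D$ the block $(Y_n,Y_n')$ gives $2Nh_1=0$. In both cases $h_1$ is a multiple of $h_\cC(V)=(N-1)/2N$. After subtracting a multiple of $h_\cC$, we may assume that $h$ vanishes on all non-spinorial objects.

\emph{Type $B$.} We have $h(JS)-h(S)\in\{0,\frac12\}$. Subtracting $Nh_\cC$ if necessary makes $h$ a function of the class. The objects $S$ and $JS$ occur $n+1$ and $n$ times in $S^{\otimes3}$. So \eqref{V} gives $4h(S)=0$, and $h$ is quadratic.

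\emph{Type $D$, $n$ odd.} Here $J=Y_n^2$, so $h(JS)-h(S)=\chi_{Y_n}(\bar V+2\bar S)=0$. The same holds for $S'$, so $h$ is a function of the class. The objects $S'$ and $JS'$ occur in $S^{\otimes3}$ with the coprime multiplicities $(n\pm1)/2$. So $h(S')=-3h(S)$, and symmetrically $h(S)=-3h(S')$. These equations say that $h$ is quadratic on $\Z/4$.

\emph{Type $D$, $n$ even.} Here $Y_nS=S$, so $\chi_{Y_n}$ vanishes on $\bar S$ and $\bar V$, hence identically. The same holds for $Y_n'$ and therefore for $J=Y_nY_n'$. So $h$ is a function of the class. The block $(S,S)$ gives $4h(S)=4h(S')$. The function $nh_\cC$ also depends only on the class; it is $\pm\frac14$ on $V$ and takes equal values on $S$ and $S'$. Subtracting it if necessary, we obtain
\[
4h(V)=0,\qquad 2h(S)-2h(S')=2h(V).
\]
Equation \eqref{V} for $\Hom(S,S^{\otimes3})$ and $\Hom(S',S\otimes S\otimes S')$ now shows that $4h(S)$ is killed by $n/2+1$ and by $n/2$. So $4h=0$ and $2(h(S)+h(S')+h(V))=0$, and $h$ is a quadratic form on the Klein group.

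\subsection{Types $E_6$ and $E_7$}\label{exc}
Write $b_{il}=b(\om_i,\om_l)$ when $\om_i+\om_l\in P_k$. Let $\la,\nu$ be dominant with $\la$ and $\nu+\om_i$ in $P_k$, and let $\mu$ be the dominant conjugate of $\nu-\la$. If $\langle\om_i,\nu\rangle=\langle\om_i,\la+\mu\rangle$, then $\nu-\la=w\mu$ for some $w$ fixing $\om_i$. Lemma~\ref{ext} then gives
\begin{equation}\label{levi}
b(\om_i,\nu)=b(\om_i,\la)+b(\om_i,\mu).
\end{equation}
Table~\ref{t1} lists instances, which can be checked against the appendix. They express every $b_{il}$ through $b_{16},b_{12},b_{26}$ for $E_6$, and through $b_{77},b_{17},b_{27},b_{12}$ for $E_7$. The numbers $\langle\om_i,\om_l\rangle$ satisfy the same relations.

\begin{table}[ht]
\centering\small
\begin{tabular}{llll|llll}
\toprule
\multicolumn{4}{c|}{$E_6$}&\multicolumn{4}{c}{$E_7$}\\
\midrule
$(3;1,1)$&$i\ne1$&$(3;2,6)$&$i=1$&$(3;1,1)$&$i\ne1$&$(3;2,7)$&$i=1$\\
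$(5;6,6)$&$i\ne6$&$(5;2,1)$&$i=6$&$(6;7,7)$&$i\ne7$&$(6;1,1)$&$i=7$\\
$(4;3,1)$&$i\ne1,3$&$(4;5,6)$&$i=1,3$&$(5;6,7)$&$i\le5$&$(5;2,1)$&$i\ge6$\\
$(1;6,6)$&$i=1$&$(6;1,1)$&$i=6$&$(4;5,7)$&$i\le4$&$(4;3,1)$&$i\ge5$\\
$(2;1,6)$&$i=2$&&&$(1;7,7)$&$i=1$&$(2;1,7)$&$i=2$\\
\bottomrule
\end{tabular}
\medskip
\caption{Instances of \eqref{levi}; $(x;y,z)$ means $(\nu,\la,\mu)=(\om_x,\om_y,\om_z)$.}\label{t1}
\end{table}

Since $\chi_J$ is additive, we also have
\begin{equation}\label{wJ}
b(w_J\la,w_J\mu)=b(\la,\mu)\qquad(\la+\mu\in P_k).
\end{equation}

For $E_6$, \eqref{levi} with $i=1$, $\nu=\om_1+\om_6$ and $\la=\mu=\om_2$ gives $2b_{12}=3b_{16}$. For $J=k\om_1$ we have $w_J\om_6=-\om_1$ and $w_J\om_2=\om_3-2\om_1$, so \eqref{wJ} gives $b_{26}=3b_{16}-b_{12}$. If $t/3\in\R$ lifts $b_{12}-b_{16}$, then $b_{16}=2t/3$ and $b_{12}=b_{26}=t$.

For $E_7$, $w_J$ sends $\om_7,\om_1,\om_2$ to $-\om_7$, $\om_6-2\om_7$, $\om_2-2\om_7$. So \eqref{wJ} gives $2b_{77}=3b_{17}$ and, if $k\ge4$, $b_{12}=4(b_{77}-b_{17})$. Moreover $b_{27}=b_{77}$. For $k\ge4$ this is \eqref{levi} with $i=7$ and $(\nu,\la,\mu)=(\om_1+\om_7,\om_2,\om_1)$. For $k=3$ it is the equality $\chi_J(\om_2)=\chi_J(\om_7)$. Let $t/2\in\R$ lift $b_{77}-b_{17}$.

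In both types we get $b_{il}=t\langle\om_i,\om_l\rangle$, so $\eta=h-tC/2$ is additive on $P_k$. Put $\phi_i=\eta(\om_i)$. Table~\ref{t2} lists equations \eqref{VB}, each simplified by the earlier ones. After the first line in each type, the channels $2\om$ and $2\om-\alpha$ contribute nothing, and the multiplicities of the other channels are given by (V1) or by $V\otimes V$ itself.

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
&Block&Intermediates&Equation\\
\midrule
$E_6$&$(\om_1,\om_1+\om_3)$&$2\om_1,\ \om_3$&$\phi_3=2\phi_1$\\
&$(\om_1,\om_4)$&$\om_3$&$\phi_4=3\phi_1$\\
&$(\om_1,\om_2)$&$\om_3,\ \om_6$&$2\phi_2=3\phi_6$\\
&$(\om_2,\om_3)$&$\om_1,\ \om_5,\ \om_1+\om_2$&$\phi_2+4\phi_1=2\phi_5+\phi_6$\\
\midrule
$E_7$&$(\om_7,\om_6+\om_7)$&$2\om_7,\ \om_6$&$\phi_6=2\phi_7$\\
&$(\om_7,\om_5)$&$\om_6$&$\phi_5=3\phi_7$\\
&$(\om_6,\om_4)$, if $k\ge4$&$\om_5$&$\phi_4=4\phi_7$\\
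&$(\om_7,\om_7)$&$0,\ \om_1,\ \om_6,\ 2\om_7$&$3\phi_1=4\phi_7$\\
&$(\om_7,\om_2)$&$\om_1,\ \om_6$&$2\phi_2=3\phi_1$\\
&$(\om_1,\om_3)$&$\om_2,\ \om_1+\om_7$&$2\phi_3=4\phi_1$\\
&$(\om_6,\om_3)$&$\om_2,\ \om_5,\ \om_1+\om_7$&$3\phi_3=6\phi_1$\\
&$(\om_2,\om_5)$&$\om_3,\ \om_6,\ \om_2+\om_7$&$\phi_2=5\phi_1-5\phi_7$\\
\bottomrule
\end{tabular}
\medskip
\caption{Equations for the additive part.}\label{t2}
\end{table}

For $E_6$ the dual blocks also give $\phi_5=2\phi_6$ and $\phi_4=3\phi_6$. It follows that $3\phi_1=0$, $\phi_5=\phi_1$, $\phi_3=\phi_6=2\phi_1$ and $\phi_2=\phi_4=0$. For $E_7$ it follows that $2\phi_7=0$, $\phi_2=\phi_5=\phi_7$, and the other $\phi_i$ vanish. In both cases $\eta$ is a character of $Z$. With Lemma~\ref{red}, this completes the proof of Proposition~\ref{sol}.\qed

\section{Recovering the Modular Data}\label{data}

Let $\cD$ have zested fusion rules of $\cC$. By Lemma~\ref{desc} and Proposition~\ref{sol},
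\begin{equation}\label{form}
h_\cD[\la,x]=jh_\cC(\la)+f(x)
\end{equation}
with $f$ quadratic. The function $f$ is rational, and it is even because $[\la,x]^*=[\la^*,-x]$. We replace $F$ by a finite quotient through which $f$, $g$ and $F\to Z$ factor. Since $m\ell h_\cC=mC/2$ is a quadratic form on $Z$, we may change $j$ by multiples of $m\ell$.

\subsection{Transparent objects}

\begin{lemma}\label{transp}
The unit is the only transparent simple object of $\cD$ of degree zero.
\end{lemma}
\begin{proof}
Write $V$ for an object $[\om,x]$.

\emph{Step 1: if $c_{V,V}^2$ is a scalar, then $\mfg$ is of type $B$ or $D$ and $k=2$.} Tensor $V$ with an invertible object of a pointed category whose double braiding cancels this scalar. The product generates a symmetric fusion category, which by Deligne's theorem has the fusion rules of a finite group. So the dimension $d$ of $V$ in $\cC$ is an integer. For $\mathfrak{sl}_N$, $\mathfrak{so}_N$, $C_n$, $E_6$, $E_7$ respectively,
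\[
d=[N],\quad [N-1]+1,\quad [2n+1]-1,\quad [17]+[9]+1,\quad [28]+[18]+[10].
\]
If $L\ne4,6$, there is $u$ prime to $2L$ with $\sin(\pi u/L)>\frac34$, namely one of $(L\pm1)/2$, $L/2-1$, $L/2-2$. Under $v\mapsto v^u$ every quantum integer gets modulus less than $\frac43$. So $[a]$ is not an integer for $2\le a\le L-2$, and this excludes all classical cases except the stated ones. In type $E$ we get $d\le3$, whereas $d>3.6$ at level $3$ and $d$ increases with $k$. If $L\in\{4,6\}$, then $d$ is an integer only for $\mathfrak{sl}_3$ at level $3$. There $d=2$ and $V\otimes V$ has no invertible summand, which is impossible for a group.

\emph{Step 2: reduction to invertible objects.} Suppose that the subcategory $\mathcal E$ of transparent objects of degree zero is non-trivial. We claim that it contains a non-trivial invertible object. If $\mfg$ is orthogonal and $k=2$, the square of every non-invertible simple object of $\cC_0$ contains one. In the other cases, every fusion subcategory of $\cC$ is pointed or contains $\cC_0$ \cite{Saw}. If $\mathcal E=\cD_0$, then $V$ centralizes $V\otimes V^*$, so $c_{V,V}^2$ is a scalar \cite[Proposition 3.22]{DGNO}. This contradicts Step 1, so $\mathcal E$ is pointed.

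\emph{Step 3: invertible objects.} Let $J\in A_0$ have prime order $p$ and be transparent in $\cD$. Its double braiding character has order $p$ in $\cC$, so $p\mid j$ by \eqref{form}. For every prime $p$ dividing $|A_0|$, Table~\ref{t3} gives a two-dimensional Hecke block with $\delta=L/p$.

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
Type&Condition&$\la$&Steps\\
\midrule
$A_{N-1}$&$p\mid N$, $p\mid k$&$(k/p,1^{N/p-1})$&$e_1,\ e_{N/p+1}$\\
$B_n$&$p=2$&$(k-1)\om_n$&$e_1,\ 0$\\
$C_n$&$p=2$&$(k-1,1^{n-1})$&$e_1,\ -e_n$\\
$D_n$&$p=2$, $p\mid k$&$\om_n+(k/2-1)\om_1$&$e_1,\ -e_n$\\
$E_6$&$p=3$, $p\mid k$&$\om_2+(k/3-1)\om_1$&$\om_1,\ \om_5-\om_2$\\
$E_7$&$p=2$, $p\mid k$&$\om_3+(k/2-2)\om_7$&$\om_7,\ \om_5-\om_3$\\
\bottomrule
\end{tabular}
\medskip
\caption{Hecke blocks with $\delta=L/p$.}\label{t3}
\end{table}

In $\cD$ the twists of its two intermediates have ratio $v^{2\delta j}=1$. So \eqref{cT} gives $c^2=\theta_\la\theta_\nu/(\theta_\mu\theta_{\mu'})$ on this block. On the channel $2\om$ we have $c^2=\theta_{2\om}/\theta_V^2$. The contributions of $f$ cancel, so $v^{2j(a,b)}=v^{2j(\om,\om)}$, that is, $v^{2j}=1$. The values of $\tilde C$ on the channels differ by even integers, so $c_{V,V}^2$ is a scalar. By Step 1 we are in type $B$ or $D$ with $k=2$. Moreover $m\ell\mid j$, since in type $B$ we have $p=2$ and $\ell$ odd.

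We may therefore take $j=0$. Then $\cD^{-f}$ has trivial twist, so it is symmetric and has the fusion rules of a finite group $\Gamma$. The two-dimensional representation $V$ is fixed by the character $2\om_1$ of order two. So it splits as $\epsilon_1\oplus\epsilon_2$ on the kernel $\Gamma'$ of that character. Since $V\otimes V^*$ generates the adjoint subcategory, the kernel of $\epsilon_1/\epsilon_2$ is central. Thus $\Gamma'$ is a central extension of a cyclic group, and is abelian. Hence $2\om_1$ fixes every non-invertible simple object. This is false for the spin objects.
\end{proof}

\subsection{Gauss sums}
Let $\xi_\mu(\nu)=s_{\nu,\mu}/d_\mu$, for $\mu\in P_k$, be the characters of $K_0(\cC)$. Using the twists of $\cC$, put
\[
G_j(\mu,\mu')=\sum_{z\in Z}\Big|\sum_{\bar\nu=z}\xi_\mu(\nu)\xi_{\mu'}(\nu)\theta_\nu^j\Big|^2 .
\]

\begin{lemma}\label{gauss}
There is $\mu_0\in P_k$ such that $G_j(\mu_0,\mu)=\dim\cD$ for all $\mu\in P_k$. Also $G_1(0,\mu)=\dim\cC$ for all $\mu\in P_k$.
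\end{lemma}
\begin{proof}
Let $t_z=\sum d_X\theta_XX\in K_0(\cD)\otimes\C$, summed over the simple objects of degree $z$. By \eqref{bal} and Lemma~\ref{transp},
\[
\sum_zt_zt_z^*=\sum_{U\in\cD_0}\theta_U\Big(\sum_Yd_Ys_{U,Y}\Big)U=\dim\cD .
\]
So $\sum_z|\xi(t_z)|^2=\dim\cD$ for every character $\xi$ of $K_0(\cD)$. For $\cD=\cC$ this is the second claim.

Symmetric $U(1)$-valued $2$-cocycles on $Z$ are coboundaries. Hence the characters of $K_0(\cD)$ and of $K_0(\cC)$ agree up to unimodular functions of the degree. In particular the dimension of $\cD$ is some $\xi_{\mu_0}$ up to such a function. By \eqref{form} the twist of $\cD$ is $\theta^j$ up to such a function. These functions do not change the moduli in $G_j$.
\end{proof}

\begin{lemma}\label{prim}
The integer $j$ is prime to $m\ell$.
\end{lemma}
\begin{proof}
Suppose that a prime $p$ divides both. Use Weyl's character formula and unfold the alcove. Each inner sum of $G_j(\mu_0,\mu)$ becomes a linear combination of the sums
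\[
\sum_{y\in(z+\rho)/\ell Q^\vee}e^{\pi ij\langle y,y\rangle/\ell}\,e^{2\pi i\langle y,\,w(\mu_0+\rho)+w'(\mu+\rho)\rangle/\ell},\qquad w,w'\in W,
\]
where $Q^\vee$ is the long root lattice. The first factor is invariant under translation by $(m\ell/p)Q$, so the sum vanishes unless the second factor is also invariant. By Lemma~\ref{gauss}, the homomorphisms
\[
Q\to\Z/p,\qquad\beta\mapsto m\langle\beta,\mu+\rho\rangle\qquad(\mu\in P_k)
\]
are therefore all conjugate under $W$.

In the simply laced case this means $\mu+\rho\in W\rho+pP$. So $C(\mu)\in pI$ for all $\mu\in P_k$, where $I\subset\mathbb Q$ is the group generated by the square lengths of weights. But $I$ is generated by the following values of $C$:
\begin{align*}
A_{N-1}&:\ C(\om_1)=(N^2-1)/N,\quad C(\Theta)=2N;\\
D_n&:\ C(\om_1)=2n-1,\quad C(2\om_1)=4n,\quad C(\om_n)=n(2n-1)/4;\\
E_6&:\ C(\om_2)=24,\quad C(\om_1+\om_2)=130/3;\\
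E_7&:\ C(\om_7)=57/2,\quad C(\om_6)=56.
\end{align*}

In types $B$ and $C$ with $p$ odd, the sum of the squares of the coordinates of $2(\mu+\rho)$ would be constant modulo $p$. But its second difference along $\mu=0,\om_1,2\om_1$ is $8$.

Let $p=2$. In type $B$ the homomorphism is zero for $\mu=\om_n$ and non-zero for $\mu=0$. In type $C$ its conjugacy class determines the number $o$ of odd coordinates of $\mu+\rho$ up to $o\mapsto n-o$. But $o$ takes three different values at $\mu=0,(1),(2,1)$.
\end{proof}

\begin{proposition}\label{unzest}
After a Galois conjugation and a change of spherical structure by a character $Z\to\{\pm1\}$, the category $\cD$ has a zesting $\cD[-f,g]$ with the modular data of $\cC$. All the choices can be made from the modular data of $\cD$.
\end{proposition}
\begin{proof}
By Lemma~\ref{prim} we may take $j$ prime to the orders of all twists of $\cC$. A Galois conjugation of $\cD$ then makes $j=1$. By Lemma~\ref{gauss},
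\[
\dim\cD=G_1(\mu_0,0)=G_1(0,\mu_0)=\dim\cC=\operatorname{FPdim}\cD .
\]
So $d_X=\pm\operatorname{FPdim}X$ for all simple $X$, and the signs form a character of $Z$. We change the spherical structure by this character and absorb it into $f$.

In $\cD^{-f}$ the object $[\la,x]\boxtimes x$ now has the dimension and twist of $\la\in\cC$. In particular the objects $g(y)\boxtimes y$, for $y\in F_0$, are transparent with dimension and twist $1$. De-equivariantization forgets $x$, so $\cD[-f,g]$ has the modular data of $\cC$.
\end{proof}

\section{Verlinde Categories Are Determined by Their Modular Data}\label{rigid}

\begin{theorem}\label{rig}
If a premodular category $\cC'$ has the modular data of $\cC$, then there is a ribbon equivalence $\cC\to\cC'$ that preserves the labels.
\end{theorem}

We mark the data of $\cC'$ with a prime. The aim is to choose basis vectors for the edges $\la\to\mu$ so that $\sigma'=\sigma$.

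\subsection{Rotation}
Consider
\[
B=\id\otimes c_{V,V^*}^{-1}\colon\Hom(\mu,\mu'\otimes V^*\otimes V)\to\Hom(\mu,\mu'\otimes V\otimes V^*).
\]
Its columns are indexed by the common predecessors $\la$ of $\mu$ and $\mu'$, and its rows by their common successors $\nu$. Let $u_{\la\mu}\ne0$ be the coefficient of $\id_\la\otimes\operatorname{coev}_V$ on the path through $\mu$. Naturality of the braiding with respect to $\operatorname{coev}_V$, and sphericity, give the usual rotation formulas
\begin{equation}\label{rot}
c_{\mu'\mu}\,u_{\mu\nu}=B_{\nu\la}\,u_{\la\mu'},\qquad
c_{\mu'\mu}(c^{-1})_{\mu\mu'}=\frac{d_\mu d_{\mu'}}{d_\la d_\nu}B_{\nu\la}(B^{-1})_{\la\nu},
\end{equation}
where $c$ is taken on the block $(\la,\nu)$.

In types $B,C,D,E_7$, which we call \emph{self-dual}, we identify $V^*$ with $V$. Then $B$ is $c^{-1}$ on the block $(\mu',\mu)$. Moreover $u_{\la\mu}/u_{\mu\la}=\pm d_\mu/d_\la$. The sign is the Frobenius--Schur indicator of $V$, which is the same in $\cC'$ by Lemma~\ref{eig}. In these types we therefore choose the bases so that $u'=u$.

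\subsection{The exceptional blocks}

\begin{lemma}\label{bmw}
In type $E$, let $\gamma=\nu-\la$ be conjugate to the third channel. On the block $(\la,\nu)$ the off-diagonal entries of $\sigma$ are non-zero, and $\sigma'$ is conjugate to $\sigma$ by a diagonal matrix.
\end{lemma}
\begin{proof}
We work in either category. Put $n=5$ for $E_6$ and $n=6$ for $E_7$, and let $z=v^{1-2n}$. By (V1) the projection $\Pi$ onto the $z$-eigenspace of $\sigma$ has rank one, and
\begin{equation}\label{skein}
\sigma-X\sigma X=\sigma-\sigma^{-1}=\zeta-\kappa\Pi,\qquad\kappa=\zeta-z+z^{-1}\ne0 .
\end{equation}
We compute $w_\mu=\Pi_{\mu\mu}$ by comparison with a model.

\emph{Step 1: the model.} The possible steps are $\gamma/2+e$ with $e\in\{\pm e_1,\dots,\pm e_n\}$, where the $e_i$ are orthonormal. The vectors $\pm e_i\pm e_l$ are the roots orthogonal to $\gamma$, and they form a system $D_n$. Let $y$ be the projection of $\la+\rho$ to their span. By \eqref{reg}, $y$ is the $\rho$-shifted weight of a simple object $\la^0$ of $\cC(\mathfrak{so}_{2n},\ell-2n+2)$.

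If $\mu=\la+\gamma/2+e$ is not in $P_k$, then $\mu+\rho$ lies on a wall of the shifted alcove. The root of this wall takes the values $-1$ and $1$ on the two steps, so it belongs to $D_n$. Hence $\mu\in P_k$ exactly when $\la^0\to\la^0+e$.

Thus the block $(\la^0,\la^0)$ has the same index set as ours. It has the same $x_\mu=v^{2(y,e)+1}$ and satisfies \eqref{skein}. Its third channel is the unit, so $w^0_\mu=d_{\la^0+e}/(d_{\la^0}d_{e_1})>0$. We show that $w=w^0$.

\emph{Step 2: opposite pairs.} Call intermediates $\mu\ne\mu'$ \emph{opposite} if $e'=-e$. Then $x_\mu x_{\mu'}=v^2$. Otherwise $e\pm e'$ are roots, and \eqref{reg} gives $x_\mu\ne x_{\mu'}$ and $x_\mu x_{\mu'}=v^{2(\mu+\rho,e+e')}\ne1$. So $x_\mu x_{\mu'}\neq1$ in all cases, and $x_\mu=x_{\mu'}$ only for an opposite pair with $x_\mu=\pm v$.

Conversely, if $x_\mu=\pm v$, then $2(y,e)\in\ell\Z$. So the roots of $D_n$ take the same values modulo $\ell$ on $y+e$ as on $y-e$. Hence the opposite $\mu'$ is an intermediate, and $w^0_\mu=w^0_{\mu'}$.

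For every opposite pair we claim that
\begin{equation}\label{opp}
w_\mu w_{\mu'}=w^0_\mu w^0_{\mu'}.
\end{equation}
By \eqref{skein}, $w_\mu w_{\mu'}$ is a fixed multiple of $c_{\mu'\mu}(c^{-1})_{\mu\mu'}$, so we may use \eqref{rot}. In Weyl's formula for $d_\mu d_{\mu'}/(d_\la d_\nu)$, the roots of $D_n$ contribute the same ratio as in the model. The other roots contribute $1$, except that for $E_7$ the root $\pm\gamma$ contributes $[\delta]^2/([\delta-1][\delta+1])$, where $\delta=(\la+\rho,\gamma)+1$. For $E_6$ and for the model, $B$ is a $1\times1$ matrix. For $E_7$ it comes from a Hecke block with intermediates $\la,\nu$, and \eqref{off} cancels the extra factor. This proves \eqref{opp}.

\emph{Step 3: a determinant.} Let $t$ be a variable and $A=\zeta/(1-t^2)$. By \eqref{skein},
\[
(X\sigma+tA)(X-t)=(1-tX)(\sigma-A)+\kappa\Pi .
\]
Let $n_\pm$ be the multiplicities of $\pm1$ in the involution $X\sigma$, and $m_+,m_-$ those of $v,-v^{-1}$ in $\sigma$. Taking determinants gives
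\[
R(t):=z-A+\kappa\sum_\mu\frac{w_\mu}{1-tx_\mu}
=\frac{(tA+1)^{n_+}(tA-1)^{n_-}}{(v-A)^{m_+}(-v^{-1}-A)^{m_-}}\prod_\mu\frac{x_\mu-t}{1-tx_\mu}.
\]
The zeros of $tA\pm1$ are $\pm v$ and $\mp v^{-1}$. Those of $v-A$ are $\pm v^{-1}$, and those of $v^{-1}+A$ are $\pm v$. Let $o_\pm$ be the order of $R$ at $\pm v$. Since $n_++n_-=m_++m_-+1$, the order at $\pm v^{-1}$ is $1-o_\pm$. All poles of $R$ are simple, so $-1\le o_\pm\le2$.

Let $\Delta$ denote the difference from the model. Then $\Delta o_\pm=\Delta n_\pm-\Delta m_-$ and $\Delta n_++\Delta n_-=0$, so $|\Delta m_-|\le3$. Comparing $\det(X\sigma)$ gives $(-v^{-2})^{\Delta m_-}=(-1)^{\Delta n_-}$. As $\ell\geq15$, this forces $\Delta m_-=0$, and $\Delta o_+=-\Delta o_-$ is even.

We claim that $\Delta o_\pm\ge-1$. This is clear if $o^0_\pm\le0$. If $o^0_\pm=1$, then no $x_\mu$ equals $\pm v^{-1}$, because $w^0>0$; so $o_\pm\ge0$. If $o^0_\pm=2$, then $R^0$ has a pole at $\pm v^{-1}$, so some $x_\mu=\pm v$. By Step 2, $w_\mu\ne0$. By \eqref{skein}, the equation $(\sigma\Pi)_{\mu\mu}=zw_\mu$ reads $w_\mu R(x_\mu)=0$, so $o_\pm\ge1$. This proves the claim.

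It follows that all the differences vanish and $R=R^0$. This determines $w_\mu$ when $x_\mu$ is a simple eigenvalue of $X$. If $x_\mu=x_{\mu'}$ it determines $w_\mu+w_{\mu'}$, and then \eqref{opp} and $w^0_\mu=w^0_{\mu'}$ determine both. So $w=w^0$.

Thus $\Pi$ and $\Pi'$ have rank one and the same nowhere vanishing diagonal. They have no zero entries and are diagonally conjugate. Finally, $\Pi$ determines the off-diagonal entries of $\sigma$ by \eqref{skein}, and then the diagonal ones by $\sigma\Pi=z\Pi$.
\end{proof}

\subsection{Matching the bases}
For distinct intermediates of a block covered by Lemma~\ref{hecke} or \ref{bmw}, put
\[
r(\la,\mu,\nu,\mu')=\sigma'_{\mu'\mu}/\sigma_{\mu'\mu}.
\]
Put $r=1$ if $\mu=\mu'$. The remaining blocks are the $(\la,\la)$ in the self-dual types. By \eqref{rot} their off-diagonal entries are given by diagonal entries of other blocks, so they agree in $\cC$ and $\cC'$. Their diagonal entries then agree too, since $(u_{\la\mu})_\mu$ is a common eigenvector. We put $r=1$ there. By the two lemmas,
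\begin{equation}\label{coc}
r(\la,\mu,\nu,\mu')\,r(\la,\mu',\nu,\mu'')=r(\la,\mu,\nu,\mu'').
\end{equation}
In the self-dual types, \eqref{rot} and \eqref{X} show that $r$ is invariant under cyclic permutations of its four arguments.

Dividing the basis vectors of $\cC'$ by scalars $\varphi_{\la\mu}$ divides $r$ by $\varphi_{\la\mu}\varphi_{\mu\nu}/(\varphi_{\la\mu'}\varphi_{\mu'\nu})$. In the self-dual types this preserves $u'=u$ if $\varphi_{\la\mu}\varphi_{\mu\la}=1$.

Let $\cM$ be the spinorial part of $\cC$ in types $B$ and $D$, and let $\cM=\cC$ otherwise.

\begin{proposition}\label{gauge}
The bases can be chosen so that $\sigma'=\sigma$ on all blocks $(\la,\nu)$ with $\la\in\cM$.
\end{proposition}
\begin{proof}
We must arrange that $r=1$.

\emph{Classical types.} View the labels of $\cM$ as points of $\Z^n$ or $(\Z+\frac12)^n$. In type $A$ take all $\la\in\Z^N$ with $\la_1\ge\dots\ge\la_N\ge\la_1-k$. Let $K$ be the union of the unit coordinate cubes, of all dimensions, whose vertices are among these points.

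The complex $K$ is contractible. Indeed, let $o$ be $0$ or $(\frac12,\dots,\frac12)$. Every other vertex $\la$ has an edge leading closer to $o$. Each inequality defining the vertex set involves at most two coordinates. If two such edges together violated one, so would $o$. Hence these edges span a cube of $K$. Removing the vertices in order of decreasing distance collapses $K$ to $o$.

Two-dimensional Hecke blocks with non-zero steps come from the squares of $K$, and $r$ is a $2$-cochain on $K$. Take a $3$-cube with steps $a_1,a_2,a_3$. In the braid relation, the entry from the path $(a_1,a_2,a_3)$ to the path $(a_3,a_2,a_1)$ is on each side a single product of three non-zero off-diagonal entries. Dividing the relation in $\cC'$ by that in $\cC$ shows that $r$ is a cocycle. So it is a coboundary, and a rescaling makes it $1$. In type $A$ we apply this to $K/\Z(1,\dots,1)$, which is homotopy equivalent to a circle and so also has $H^2=0$.

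In type $B$ every vertex of $K$ carries a loop, and the ratios $\epsilon(\la,\nu)=r(\la,\la,\nu,\nu)$ remain. Cyclic invariance gives $\epsilon(\la,\nu)=\epsilon(\nu,\la)=\epsilon(\la,\nu)^{-1}$. The braid relation with steps $0,a_1,a_2$ shows that $\epsilon$ is a $1$-cocycle on $K$ with values $\pm1$. It is therefore removed by changing signs on the loops.

\emph{Type $E$.} We first show that for fixed $\mu,\mu'$ there is a function $q$ of their common neighbours such that
\begin{equation}\label{q}
r(\la,\mu,\nu,\mu')=q(\mu,\nu,\mu')/q(\mu,\la,\mu').
\end{equation}
For $E_7$ this follows from \eqref{coc} and cyclic invariance. For $E_6$ we may assume that $\mu-\mu'$ is a root, since otherwise $\mu=\mu'$ or $B$ is $1\times1$. We have $V\otimes V^*=(\om_1+\om_6)\oplus\om_2\oplus0$, and the double braiding is $v^{4/3}$ on the first summand. So by (V1), $\id\otimes c_{V^*,V}-v^{4/3}B$ has rank at most one. As in \eqref{cT}, its entries are
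\[
\Big(\frac{\theta_\mu\theta_{\mu'}}{\theta_\la\theta_\nu}-v^{4/3}\Big)B_{\nu\la}=v^{-2/3}(x_\mu x_{\mu'}-v^2)B_{\nu\la}.
\]
Here $x_\mu x_{\mu'}$ is $1$ or $v^{2(y,e+e')+2}$, so it differs from $v^2$ by \eqref{reg}. Hence the matrix $(B'_{\nu\la}/B_{\nu\la})$ has rank one, and \eqref{rot} gives \eqref{q}. We normalize $q$ so that $q(\mu,x,\mu)=1$ and $q(\mu',x,\mu)=q(\mu,x,\mu')^{-1}$.

Let $\Sigma$ be the simplicial complex on $P_k\cap Q$ whose simplices are the sets with a common predecessor or a common successor. Define $\Sigma_\infty$ on $Q$ in the same way, using the graph on all of $P$ with edges $\la\to\la+a$, $a\in\Omega$.

Let $\la\mapsto\la^\flat$ fold $P$ onto $P_k$ under the unshifted action of $W\ltimes kQ$. Since $V$ is minuscule, no wall strictly separates the ends of an edge. So folding preserves edges and retracts $\Sigma_\infty$ onto $\Sigma$.

The Delaunay cells of $Q$ are described in \cite{CS}. They are the convex hulls of the neighbours in $Q$ of the points of $P\setminus Q$, together, for $E_7$, with $7$-simplices no two of which share a facet. By the nerve theorem, $\Sigma_\infty$ is homotopy equivalent to the union of the cells of the first kind. This union contains the $3$-skeleton of the tessellation. Hence $H^2(\Sigma,\C^*)=0$.

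For a triangle $\mu_0,\mu_1,\mu_2$ of $\Sigma$ with common neighbour $x$, put
\[
k_x=q(\mu_0,x,\mu_1)\,q(\mu_1,x,\mu_2)\,q(\mu_2,x,\mu_0).
\]
By \eqref{coc} and \eqref{q}, $k_\la=k_\nu$ for a common predecessor $\la$ and a common successor $\nu$. For $E_7$ this shows that $k_x$ is independent of $x$.

For $E_6$ we must check that a triangle with two common successors has a common predecessor; the opposite statement is dual. The two successors differ by a root, so the $\mu_i$ differ pairwise by roots and determine a subalgebra $\mathfrak{sl}_3$. The restriction of $V$ to it contains both three-dimensional representations. So the $\mu_i$ have a common predecessor in $P$, and by folding in $P_k$.

Thus $k_x$ defines a $2$-cochain on $\Sigma$. It is a cocycle, as one sees by using a single $x$ for all faces of a tetrahedron. After changing $q$ by a $1$-cochain we have $k_x=1$. Then $q(\cdot,x,\cdot)$ is a $1$-cocycle on a simplex, so we can write
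\[
q(\mu,\nu,\mu')=\varphi_{\mu\nu}/\varphi_{\mu'\nu},\qquad q(\mu,\la,\mu')=\varphi_{\la\mu'}/\varphi_{\la\mu},
\]
with $\varphi_{x\mu}\varphi_{\mu x}=1$ for $E_7$. After rescaling, $r=1$ whenever $\mu,\mu'\in Q$. For $E_7$, cyclic invariance now gives $r=1$ everywhere.

For $E_6$, fix a non-zero morphism $\mathbf 1\to V^{\otimes3}$ in each category. Consider its coefficients on the closed paths $\la\to\mu\to\nu\to\la$. For fixed $\la,\nu$ they form a vector spanning the image of $\Pi$, so they are non-zero. If $\epsilon(\la,\mu,\nu)$ is their ratio in $\cC'$ and $\cC$, then
\[
r(\la,\mu,\nu,\mu')=\epsilon(\la,\mu',\nu)/\epsilon(\la,\mu,\nu)\qquad\text{when }\nu\to\la .
\]
The morphism is an eigenvector of rotation, with eigenvalue determined by $\theta_V$ and $c_{V,V}$. So $\epsilon$ is cyclically invariant. For $\mu\in Q$, it now depends only on the edge $\nu\to\la$, which does not meet $Q$. Rescaling these edges makes $\epsilon=1$. Hence $r=1$ whenever $\nu\to\la$.

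It remains to treat the Hecke blocks, where $\mu-\mu'$ is a root. Let $a_1,\dots,a_6\in\Omega$ be the weights with $(a_i,\mu-\mu')=1$. The common predecessors and successors of $\mu,\mu'$ in $P$ are $\la_i=\mu-a_i$ and $\nu_i=\mu'+a_i$, and $\nu_i\to\la_l$ for $i\neq l$. So $r(\la_l^\flat,\mu,\nu_i^\flat,\mu')=1$ for $i\ne l$. By \eqref{q} the same holds for $i=l$.
\end{proof}

\subsection{Proof of Theorem~\ref{rig}}
Let $\cB\subset\cC$ be the subcategory generated by $V$. Proposition~\ref{gauge} gives a linear equivalence $\Psi\colon\cM\to\cM'$ preserving labels, and natural isomorphisms $\Psi(Y\otimes V)\cong\Psi(Y)\otimes V'$ that match $\id\otimes c_{V,V}$ with $\id\otimes c_{V',V'}$.

The components of a graded fusion category are invertible bimodules over its trivial component \cite[Theorem 6.1]{ENO}. So right multiplication identifies $\cB$ with the left $\cB$-module endofunctors of $\cM$. Thus $\Hom(V^{\otimes a},V^{\otimes b})$ is the space of natural transformations $t_Y\colon Y\otimes V^{\otimes a}\to Y\otimes V^{\otimes b}$ on $\cM$ with $t_{V\otimes Y}=\id_V\otimes t_Y$. By naturality with respect to $c_{V,Y}$, this condition is equivalent to
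\[
(\id_Y\otimes c_{V,V^{\otimes b}})\,t_{Y\otimes V}=(t_Y\otimes\id_V)(\id_Y\otimes c_{V,V^{\otimes a}}).
\]
This form of the condition is preserved by $\Psi$. We obtain bijections of these $\Hom$ spaces that respect composition, tensor product and braiding. They give a braided equivalence $\cB\to\cB'$ over which $\Psi$ is a module equivalence.

If $\cM=\cC$, then $\cB=\cC$, and evaluation at $Y=\mathbf 1$ shows that labels are preserved. The equivalence is ribbon because the twists agree.

In types $B$ and $D$, identify $\cB'$ with $\cB$. The double braiding of $V$ with $\cM$ is given by twists, so $\Psi$ is an equivalence of braided $\cB$-module categories. Braided extensions with equivalent braided module components differ by a zesting \cite[Section 8.6]{DN}. That is, $\id\oplus\Psi$ identifies $\cC'$ with a $\Z/2$-zesting of $\cC=\cB\oplus\cM$, in which the product of two objects of $\cM$ is multiplied by an invertible object $U$ centralizing $\cB$.

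We have $U\in\{\mathbf 1,k\om_1\}$. Since $\Psi$ respects duals of simple objects, $U$ fixes $\om_n$, so $U=\mathbf 1$. The zesting is therefore a twist by an abelian $3$-cocycle of $\Z/2$. Its quadratic form multiplies the twists on $\cM$, so it is trivial. Hence $\cC\simeq\cC'$ as braided categories, and as ribbon categories because both have positive dimensions.

The equivalence preserves the labels of $V$ and of the spinorial objects. For $i<n$, the object $(1^i)$ is the only summand of a product of two spin objects that first occurs in $V^{\otimes i}$, so its label is preserved too. These objects generate the fusion ring.\qed

\section{Categories with Zested Verlinde Fusion Rules}\label{class}

We now drop the restrictions on $\mfg$ and $k$ and prove the main result. For $E_8$ at level $2$, the group $Z$ in Definition~\ref{def} is the universal grading group $\Z/2$.

\begin{theorem}\label{main}
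Let $\cC=\cC(\mfg,k)$ be a Verlinde category with a non-trivial invertible object, and let $\cD$ be a premodular category with zested fusion rules of $\cC$.
\begin{enumerate}
\item $\cD$ is ribbon equivalent to a ribbon zesting of a Galois conjugate of $\cC$. More precisely, after changing its spherical structure by a character $Z\to\{\pm1\}$, we have $\cD\simeq({}^\tau\cC)[f,g]$ for some $\tau,f,g$. This category has twists and $S$-matrix
\[
\tau(\theta_\la)\,e^{2\pi if(x)},\qquad \tau(s_{\la,\mu})\,e^{2\pi i(f(x+y)-f(x)-f(y))}
\]
on the images of $\la\boxtimes x$ and $\mu\boxtimes y$.
\item If a premodular category has the same modular data as $\cD$ under a bijection of simple objects, then this bijection is induced by a ribbon equivalence.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose first that $(\mfg,k)$ satisfies the assumptions of Section~\ref{prelim}. Normalize $\cD$ as in Proposition~\ref{unzest}. By Theorem~\ref{rig}, $\cD[-f,g]\simeq\cC$ with labels preserved. By Lemma~\ref{comp}, $\cD\simeq\cC[f,g^{-1}]$. Undoing the normalization gives (1), since a change of spherical structure is itself a ribbon zesting. A second category with the same modular data admits the same choices, which gives (2).

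Three families remain. At level $1$ in types $A$, $D$, $E_6$ and $E_7$, both $\cC$ and $\cD$ are pointed with group $Z$. Such premodular categories are classified by a quadratic form and a sign character, and the theorem follows.

The categories of types $B_n$ and $C_n$ at level $1$, and $E_8$ at level $2$, have the fusion rules of $\mathfrak{sl}_2$ at levels $2$, $n$ and $2$. We apply the theorem for $\mathfrak{sl}_2$ to both $\cC$ and $\cD$, and compose the zestings by Lemma~\ref{comp}.

For $E_6$ and $E_7$ at level $2$ we have $\cC=\cC^{(1)}\boxtimes\cC^{(2)}$. For $E_6$, the first factor has the fusion rules of $\cC(\mathfrak{sl}_2,5)_0$ and the second is pointed of rank $3$. For $E_7$, they have the fusion rules of $\cC(\mathfrak{sl}_2,3)_0$ and $\cC(\mathfrak{sl}_2,2)$. The corresponding subcategory $\cD^{(1)}$ is not integral and has no non-trivial proper fusion subcategory, so it is modular. Hence $\cD=\cD^{(1)}\boxtimes\cD^{(2)}$ by \cite[Theorem 3.13]{DGNO}.

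The preceding cases apply to $\cD^{(2)}$. Applying the theorem for $\mathfrak{sl}_2$ to the products of $\cD^{(1)}$ and $\cC^{(1)}$ with $\cC(\mathfrak{sl}_2,1)$ shows that $\cD^{(1)}$ is a Galois conjugate of $\cC^{(1)}$, determined by its modular data. The modular data of $\cC^{(1)}$ and $\cC^{(2)}$ lie in cyclotomic fields of coprime conductors ($7$ and $3$, or $5$ and $16$), so one $\tau$ serves for both factors.
\end{proof}

\begin{example}
The theorem refers to all ribbon zestings, and these include some that are absent from the list for the Tannakian Klein group in the arXiv version of \cite[Section 4.1.1]{GMR}. Take type $D_n$ with $4\mid n$ and $k\ge4$ even, so that all invertible objects have degree zero and twist $1$. Let $F=(\Z/4)^2$ and $f(x)=x_1x_2/4$. Let $g(2x)$ be the invertible object whose double braiding with objects of degree $y$ is $(-1)^{x_1y_2+x_2y_1}$. Then $\cC[f,g]$ is defined, and the dual of an object $X$ of degree $x$ is $g(2x)X$. Its spin objects are not self-dual, so it is not a twist of $\cC$ by an abelian $3$-cocycle.
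\end{example}

\begin{remark}
Theorem~\ref{main} covers every Verlinde category that can be zested. We make no claim about $G_2$, $F_4$, or $E_8$ at levels other than $2$, which have no non-trivial invertible objects. As in \cite{GMR}, we use only the universal grading. The ribbon structure is used throughout the proof, and we do not treat fusion categories without one.
\end{remark}

\section*{Appendix}
The matrices $(\langle\om_i,\om_l\rangle)$ for $E_6$ and $E_7$ are
\[
\frac13\begin{pmatrix}
4&3&5&6&4&2\\3&6&6&9&6&3\\5&6&10&12&8&4\\6&9&12&18&12&6\\4&6&8&12&10&5\\2&3&4&6&5&4
\end{pmatrix},\qquad
\frac12\begin{pmatrix}
4&4&6&8&6&4&2\\4&7&8&12&9&6&3\\6&8&12&16&12&8&4\\8&12&16&24&18&12&6\\6&9&12&18&15&10&5\\4&6&8&12&10&8&4\\2&3&4&6&5&4&3
\end{pmatrix}.
\]
The row sums are the numbers $\langle\om_i,\rho\rangle$. For $E_6$ we have $\Theta=\om_2$ and $h^\vee=12$, and for $E_7$ we have $\Theta=\om_1$ and $h^\vee=18$. The weights of square length $2$ are the roots. Those of square length $4/3$ for $E_6$, or $3/2$ for $E_7$, are the elements of $\pm\Omega$.

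\begin{thebibliography}{99}
\bibitem{ACRW} E. Ardonne, M. Cheng, E. C. Rowell, Z. Wang, \emph{Classification of metaplectic modular categories}, J. Algebra 466 (2016).
\bibitem{BK} B. Bakalov, A. Kirillov, Jr., \emph{Lectures on tensor categories and modular functors}, AMS, 2001.
\bibitem{Ban} P. Bantay, \emph{The Frobenius--Schur indicator in conformal field theory}, Phys. Lett. B 394 (1997).
\bibitem{Bru} A. Brugui\`eres, \emph{Cat\'egories pr\'emodulaires, modularisations et invariants des vari\'et\'es de dimension 3}, Math. Ann. 316 (2000).
\bibitem{CS} J. H. Conway, N. J. A. Sloane, \emph{The cell structures of certain lattices}, in Miscellanea Mathematica, Springer, 1991.
\bibitem{Cop} D. Copeland, \emph{Classification of ribbon categories with the fusion rules of $SO(N)$}, Ph.D. thesis, UC San Diego, 2020.
\bibitem{CGY} T. Creutzig, T. Gannon, J. Yang, \emph{Classification and VOA reconstruction of braided fusion categories of type $\mathfrak{sl}_N$}, arXiv:2611.41450.
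\bibitem{DN} A. Davydov, D. Nikshych, \emph{Braided Picard groups and graded extensions of braided tensor categories}, Selecta Math. 27 (2021).
\bibitem{zesting} C. Delaney, C. Galindo, J. Plavnik, E. C. Rowell, Q. Zhang, \emph{Braided zesting and its applications}, Comm. Math. Phys. 386 (2021).
\bibitem{CFP} C. Delaney, C. Galindo, J. Plavnik, E. C. Rowell, Q. Zhang, \emph{The condensed fiber product and zesting}, arXiv:2410.09025.
\bibitem{DKP} C. Delaney, S. Kim, J. Plavnik, \emph{Zesting produces modular isotopes and explains their topological invariants}, arXiv:2107.11374.
\bibitem{DGNO} V. Drinfeld, S. Gelaki, D. Nikshych, V. Ostrik, \emph{On braided fusion categories I}, Selecta Math. 16 (2010).
\bibitem{EGNO} P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik, \emph{Tensor categories}, AMS, 2015.
\bibitem{ENO} P. Etingof, D. Nikshych, V. Ostrik, \emph{Fusion categories and homotopy theory}, Quantum Topol. 1 (2010).
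\bibitem{EK} D. E. Evans, Y. Kawahigashi, \emph{Quantum symmetries on operator algebras}, Oxford, 1998.
\bibitem{GMR} C. Galindo, G. Mora, E. C. Rowell, \emph{Braided zestings of Verlinde modular categories and their modular data}, arXiv:2311.17255.
\bibitem{Jef} L. C. Jeffrey, \emph{Chern--Simons--Witten invariants of lens spaces and torus bundles, and the semiclassical approximation}, Comm. Math. Phys. 147 (1992).
\bibitem{KW} D. Kazhdan, H. Wenzl, \emph{Reconstructing monoidal categories}, Adv. Soviet Math. 16 (1993).
\bibitem{LR} R. Leduc, A. Ram, \emph{A ribbon Hopf algebra approach to the irreducible representations of centralizer algebras}, Adv. Math. 125 (1997).
\bibitem{MW} L. Martirosyan, H. Wenzl, \emph{Reconstruction of tensor categories of type $G_2$}, arXiv:2510.09922.
\bibitem{MS} M. Mignard, P. Schauenburg, \emph{Modular categories are not determined by their modular data}, Lett. Math. Phys. 111 (2021).
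\bibitem{Mu} M. M\"uger, \emph{On the structure of modular categories}, Proc. London Math. Soc. 87 (2003).
\bibitem{Saw} S. F. Sawin, \emph{Closed subsets of the Weyl alcove and TQFTs}, Pacific J. Math. 228 (2006).
\bibitem{TW} I. Tuba, H. Wenzl, \emph{On braided tensor categories of type $BCD$}, J. Reine Angew. Math. 581 (2005).
\bibitem{Vafa} C. Vafa, \emph{Toward classification of conformal theories}, Phys. Lett. B 206 (1988).
\bibitem{Wen} H. Wenzl, \emph{On tensor categories of Lie type $E_N$, $N\neq9$}, Adv. Math. 177 (2003).
\end{thebibliography}
\end{document}
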